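\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\PP{{\mathbb P}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cN{{\mathcal N}}
\newcommand\Mb{\overline M}
\newcommand\Xss{X^{\rm ss}}
\newcommand\ev{{\rm ev}}
\newcommand\invq{/\!\!/}

\begin{document}
\title[GW invariants of invariant quotients]
{On the comparison formula for\\ GW invariants of invariant quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Many projective manifolds are invariant quotients of simpler ones, and
one would like to read off their Gromov--Witten invariants upstairs.
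This note concerns the formula proposed for that purpose in the main
theorem of Halic's paper \cite{H}.\footnote{Statements and numbers refer
to the arXiv text of \cite{H}. We have not compared it with the journal
version.}

Let $X$ be a smooth, irreducible, complex projective variety with a
linearized action of a connected reductive group $G$ of dimension $r$.
We assume throughout that
\begin{itemize}
\item[(a1)] $G$ acts freely on $\Xss$, so that
$\phi:\Xss\to\hat X:=X\invq G$ is a principal bundle.
\end{itemize}
Let $A\in H_2(X;\ZZ)$ be the class of a morphism $\PP^1\to\Xss$, and
$\hat A$ the class of its projection to $\hat X$. For $k\ge1$ put
$M:=\Mb_{0,k}(X,A)$ and $\hat M:=\Mb_{0,k}(\hat X,\hat A)$. The other
hypotheses of \cite[theorem 4.1]{H} are:
\begin{itemize}
\item[(a2)] $M$ is generically smooth, of the expected dimension;
\item[(a3)] the maps $\PP^1\to\Xss$ are dense in $M$;
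\item[(a4)] the maps with smooth domain are dense in $\hat M$.
\end{itemize}
Its conclusion is that, for all $\hat\alpha\in H^*(\hat X^k)$,
\begin{equation}\tag{$\star$}\label{star}
GW^{0,k}_{\hat X,\hat A}(\hat\alpha)
=GW^{0,k}_{X,A}\bigl((\phi^k)^*\hat\alpha\cup{\rm pr}_1^*\zeta\bigr).
\end{equation}
Here $(\phi^k)^*$ is the pull-back by the rational map
$X^k\dashrightarrow\hat X^k$. The \emph{slice class}
$\zeta\in H^{2r}(X)$ is the class of a general complete intersection,
rescaled to have degree one on the closure of a general orbit.

\emph{We do not prove the theorem in this form, because in this form it
is false.} For lines in $\PP^4$, with quotient $\PP^2\times\PP^1$, all
four hypotheses hold and \eqref{star} reads $0=1$
(example \ref{ex:lines}). What we give is a short proof of the corrected
formula
\begin{equation}\tag{$\star\star$}\label{starstar}
GW^{0,k}_{\hat X,\hat A}(\hat\alpha)
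=\int_M(\phi^k\circ\ev)^*\hat\alpha\cup\ev_1^*\zeta ,
\end{equation}
in which $\hat\alpha$ is pulled back to $M$ in a single step. It requires
two conditions which are used tacitly in \cite{H}. Under a third one,
also used there, we obtain \eqref{star} itself. Examples show that none
of the three can be omitted.

The idea of lifting curves to $\Xss$, the remark that a lift is unique up
to translation because $G$ is affine, and the slice class are all due to
Halic. His argument studies the Hilbert--Mumford criterion on $M$, forms
the quotient $M\invq G$, and compares the degrees of the evaluation maps
on $M$, $M\invq G$ and $\hat M$. None of these steps is needed here. We
observe that a lift is determined by its value at the first marked point,
and integrate along the fibres of $M\dashrightarrow\hat M$.

Later work also shows that the unstable locus has to be taken into
account. Y.~Kim \cite{K} proves a lifting theorem for holomorphic disks,
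and discards the unstable disk classes when comparing potentials. In the
gauged theory, the comparison with the quotient goes through the quantum
Kirwan map of Gaio--Salamon \cite{GS} and Woodward \cite{W}. We use none
of these results.

Section \ref{sct:prep} collects the facts we need,
and section \ref{sct:lift} describes the lifts. Section \ref{sct:comp}
contains the comparison theorem and the counterexamples. In section
\ref{sct:ham} we prove, as stated, the companion result
\cite[theorem 7.2]{H} on Hamiltonian invariants. It holds for a
degenerate reason: its hypotheses force $X$ to be a point.

\section{Preparatory material}\label{sct:prep}

Cohomology has rational coefficients, and curve classes are integral. We
use the following standard facts \cite{FP,B,BF}. For $Y$ smooth and
projective, $\Mb_{g,k}(Y,B)$ is a proper Deligne--Mumford stack with
projective coarse space. Each of its components has at least the expected
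dimension
\begin{equation}\label{eq:dim}
(1-g)(\dim Y-3)+c_1(Y)\cdot B+k .
\end{equation}
If all of them have this dimension, the virtual class is the fundamental
class $\sum_N w_N[N]$. Here $N$ runs over the reduced irreducible
components of the coarse space, and $w_N$ is the generic multiplicity of
the stack along $N$ divided by the order of the generic automorphism
group. In this case the integral over the moduli space means
$\sum_Nw_N\int_N$.

The kernel of $T_{\Xss}\to\phi^*T_{\hat X}$ is trivial of rank $r$. Hence
the expected dimension of $M$ exceeds that of $\hat M$ by $r$.

\begin{definition}\label{def:pull}
Let $f:N\dashrightarrow Y$ be a rational map of irreducible projective
varieties, and let $\Gamma_f$ be the closure of its graph, with
projections $p$ to $N$ and $q$ to $Y$. For $\beta\in H^*(Y)$ and
$\eta\in H^*(N)$, set
$$
\int_N f^*\beta\cup\eta:=\int_{\Gamma_f}q^*\beta\cup p^*\eta .
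$$
\end{definition}

By the projection formula, $\Gamma_f$ may be replaced by any projective
variety mapping birationally onto it. For smooth $N$, Poincar\'e duality
turns $f^*\beta$ into a cohomology class, which is the pull-back of
\cite[definition 4.4]{H}.

The next lemma serves only to match the curve classes on $X$ and $\hat X$.

\begin{lemma}\label{lm:classes}
A class $c\in H_2(\Xss;\ZZ)$ vanishes in $X$ if and only if $\phi_*c=0$.
\end{lemma}

\begin{proof}
The Poincar\'e dual $\eta\in H^*(X;\ZZ)$ of $c$ comes from a compactly
supported class on $\Xss$, and $p:\Gamma_\phi\to X$ is an isomorphism
over $\Xss$. So $\phi_*c=q_*(p^*\eta\cap[\Gamma_\phi])$, which is zero if
$\eta$ is.

Conversely, if $c$ vanishes in $H_2(\hat X)=H_2^G(\Xss)$, it vanishes in
$H_2^G(X)$. It suffices therefore to show that $H_2(X)\to H_2^G(X)$ is
injective. In the spectral sequence of $EG\times_GX\to BG$, the
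differentials into $H_2(X)$ come from $H_3(BG)$ and from
$H_2(BG)\otimes H_1(X)$. The first group is zero by the Hurewicz theorem,
as $\pi_1(BG)=\pi_3(BG)=0$. For the second, let $T$ be a maximal torus.
By \cite{BB}, some Zariski open subset of $X$ is an affine bundle over a
component $F$ of $X^T$. Hence $H_2(BT)\otimes H_1(F)$ surjects onto
$H_2(BG)\otimes H_1(X)$, and the differential vanishes by comparison with
the trivial fibration $BT\times F\to BT$.
\end{proof}

\section{The lifts of a rational curve}\label{sct:lift}

Let $U\subset M$ be the open substack of maps $\PP^1\to\Xss$. Let
$\hat U\subset\hat M$ be the locus of maps $\PP^1\to\hat X$ which lift to
$\Xss$.

\begin{proposition}\label{prop:lift}
The locus $\hat U$ is open, and $u\mapsto(\phi\circ u,\,u(x_1))$ is an
isomorphism
$$
U\;\cong\;\hat U\times_{\ev_1,\hat X}\Xss .
$$
\end{proposition}

\begin{proof}
The fibres of $\phi$ are affine, so a pointed map $u:\PP^1\to\Xss$ is
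stable if and only if $\phi\circ u$ is. By lemma \ref{lm:classes}, $u$
has class $A$ if and only if $\phi\circ u$ has class $\hat A$. Take a
family $v:\mathcal C\to\hat X$ in $\hat M$ with smooth domains, over a
scheme $S$. Then $S':=U\times_{\hat M}S$ is the scheme of sections of the
principal bundle $v^*\Xss$ over the fibres of $\mathcal C\to S$.

The normal bundle of such a section is
${\rm Lie}(G)\otimes\cO_{\PP^1}$, whose $H^1$ vanishes. So $S'\to S$ is
smooth, and its image is open. Over any base, two sections differ by a
morphism to the affine variety $G$, and this morphism factors through the
base. Thus $S'$ is a principal $G$-bundle over its image. Evaluation at
$x_1$ is then a morphism of principal bundles, hence an isomorphism.
\end{proof}

So $\rho:U\to\hat U$, $u\mapsto\phi\circ u$, is a base change of $\phi$.
It is smooth and surjective with irreducible fibres, and it preserves
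automorphism groups. It therefore gives a bijection $N\mapsto\hat N$
between the components of $M$ meeting $U$ and those of $\hat M$ meeting
$\hat U$, with
\begin{equation}\label{eq:match}
\dim N=\dim\hat N+r,\qquad w_N=w_{\hat N}.
\end{equation}

\section{Comparison of the genus zero invariants}\label{sct:comp}

\begin{theorem}\label{thm:main}
Let $\zeta\in H^{2r}(X)$. Assume {\rm(a1)--(a3)}, and that
\begin{itemize}
\item[(b1)] every component of $\hat M$ contains a map $\PP^1\to\hat X$
which lifts to $\Xss$;
\item[(b2)] $\zeta$ has degree one on $\overline{G\cdot u(x_1)}$, for $u$
general in any component of $M$.
\end{itemize}
Then \eqref{starstar} holds for all $\hat\alpha\in H^*(\hat X^k)$. Assume
moreover that
\begin{itemize}
\item[(b3)] $\bigl(\ev(N)\times\hat X^k\bigr)\cap\Gamma_{\phi^k}$ is
irreducible, for every component $N$ of $M$.
\end{itemize}
Then \eqref{star} holds as well.
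\end{theorem}

{\sl Where do the new hypotheses come from?}
Condition (b1) strengthens (a4). In \cite[proposition 4.3]{H} it is
derived from the assertion that a topologically trivial $G$-bundle on
$\PP^1$ is trivial, which fails for the $SL_2$-bundle
$\cO(1)\oplus\cO(-1)$. Condition (b2) is needed because the curves may
meet only special orbits. Condition (b3) is what justifies the identity of
cycles stated after \cite[definition 4.4]{H}. It reflects the known fact
that pull-back by rational maps is not functorial; see \cite{Ro} for
criteria of this kind.

\begin{lemma}\label{lm:when}
Assume {\rm(a1)--(a4)}, and let $\zeta$ be the slice class.

{\rm(i)} Condition {\rm(b1)} holds if $G$ is a torus, or if $\hat M$ is
irreducible.

{\rm(ii)} Condition {\rm(b2)} holds if $\ev_1(N)=X$ for all $N$, for
instance if $X$ is homogeneous.

{\rm(iii)} Condition {\rm(b3)} holds if $\phi$ extends to a morphism on
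$X$, or if $\ev(N)=X^k$ for all $N$.
\end{lemma}

\begin{proof}
A torus bundle on $\PP^1$ is determined by its degree. The degree of
$v^*\Xss$ depends only on the class of $v$, and one map of class $\hat A$
lifts by assumption. This gives (i). In (ii), $u(x_1)$ is a general point
of $X$. In (iii), the intersection is isomorphic to $\ev(N)$,
respectively equal to $\Gamma_{\phi^k}$.
\end{proof}

For a homogeneous target, the space of genus zero stable maps of a given
class is a smooth irreducible stack of the expected dimension
\cite{FP,KP}. So \eqref{starstar} applies to all the examples of
\cite[section 4.1]{H}.

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $N$ be a component of $M$, and let $d_N$ be the degree of $\zeta$ on
$\overline{G\cdot u(x_1)}$ for general $u\in N$. We claim that,
independently of (b1)--(b3),
\begin{equation}\label{eq:component}
\int_N(\phi^k\circ\ev)^*\hat\alpha\cup\ev_1^*\zeta
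=d_N\int_{\hat N}\ev^*\hat\alpha .
\end{equation}
Let $\Gamma\subset N\times\hat N$ be the closure of the graph of $\rho$,
with projections $p,q$. Since $\phi^k\circ\ev\circ p=\ev\circ q$, the
left-hand side equals
$$
\int_\Gamma q^*\ev^*\hat\alpha\cup p^*\ev_1^*\zeta
=\bigl\langle\ev^*\hat\alpha,\;
q_*(p^*\ev_1^*\zeta\cap[\Gamma])\bigr\rangle .
$$
For dimension reasons the push-forward is a multiple of $[\hat N]$, and
the factor is the integral of $p^*\ev_1^*\zeta$ over a general fibre of
$q$. The complement of the graph in $\Gamma$ has smaller dimension than
$\Gamma$, so this fibre is, as an $r$-cycle, the closure of an orbit
$G\cdot u$. By (a1), $\ev_1\circ p$ maps it birationally onto
$\overline{G\cdot u(x_1)}$. The factor is therefore $d_N$, as claimed.

By (a3) and (b1), the bijection $N\mapsto\hat N$ involves all the
components of $M$ and of $\hat M$. By (a2) and \eqref{eq:match}, both
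spaces have the expected dimension. By (b2), $d_N=1$. Summing
\eqref{eq:component} with the weights $w_N=w_{\hat N}$ gives
\eqref{starstar}.

Now assume (b3). Put $V:=\ev(N)$, and let $\tilde V$ be the closure of
the graph of $\phi^k|_V$. The intersection in (b3) is irreducible and
contains this graph as an open subset, so it equals $\tilde V$. It is
generically transverse, because $\Gamma_{\phi^k}$ is the graph of a
morphism over $(\Xss)^k$. Hence
$[V\times\hat X^k]\cdot[\Gamma_{\phi^k}]=[\tilde V]$ in
$X^k\times\hat X^k$, which gives
$$
\int_V\bigl((\phi^k)^*\hat\alpha\cup{\rm pr}_1^*\zeta\bigr)\big|_V
=\int_{\tilde V}{\rm pr}_1^*\zeta\times\hat\alpha .
$$
Multiply by the common degree of $N\to V$ and $\Gamma\to\tilde V$, taken
to be zero if these maps are not generically finite. The result says that
$N$ contributes equally to the right-hand sides of \eqref{star} and
\eqref{starstar}.
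\end{proof}

\subsection{Three counterexamples}

In each of the following examples, $\zeta$ is the slice class,
(a1)--(a4) and two of the conditions (b1)--(b3) hold, and \eqref{star}
fails.

\subsubsection{Without {\rm(b3)}}\label{ex:lines}
Let $\CC^*$ act on $X=\PP^4$ by $t\cdot[z:w]=[tz:w]$, where $z\in\CC^3$
and $w\in\CC^2$. Linearize the action in $\cO(2)$ so that the invariant
sections are spanned by the $z_iw_j$. The action on
$\Xss=\{z\neq0,\ w\neq0\}$ is free, with quotient
$\hat X=\PP^2\times\PP^1$. A general line lies in $\Xss$ and projects to
a curve of bidegree $(1,1)$. Let $A$ be its class, and $k=3$. Both
varieties are homogeneous, so (a2)--(a4), (b1) and (b2) hold.

Denote by $H,h_1,h_2$ the hyperplane classes of $\PP^4,\PP^2,\PP^1$. The
closures of the orbits in $\Xss$ are lines, so $\zeta=H$. The preimage of
a general product of linear subspaces has a linear subspace as its
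closure, so $\phi^*(h_1^ah_2^b)=H^{a+b}$ for $a\le2$, $b\le1$. Take
$\hat\alpha={\rm pt}\times{\rm pt}\times h_1^2$. No line in $\PP^2$
contains three general points, whereas exactly one line in $\PP^4$ meets
a general point, line and plane. The two sides of \eqref{star} are thus
$$
GW^{0,3}_{\hat X,(1,1)}({\rm pt},{\rm pt},h_1^2)=0
\qquad\text{and}\qquad
GW^{0,3}_{\PP^4,1}(H^4,H^3,H^2)=1 .
$$
No other choice of $\zeta$ repairs the formula. Indeed, replacing $h_1^2$
by $h_1h_2$ leaves $(\phi^3)^*\hat\alpha$ unchanged, but turns the
left-hand side into $1$.

The application in \cite[4.1.1]{H} fails too. There are $12$ rational
curves of bidegree $(2,2)$ through seven general points of
$\PP^1\times\PP^1$, but $18$ conics in $\PP^3$ through a general point
and six general lines; see \cite{DI} for these numbers.

\medskip
In the other two examples, $X$ is the blow-up of a $G$-variety $X_0$
satisfying (a1) along a smooth invariant centre $S$ in the unstable locus.
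Let $D=\PP(\cN)$ be the exceptional divisor, the bundle of lines in the
normal bundle $\cN$ of $S$. If $L$ is the polarization of $X_0$, then for
$L^n(-D)$ with $n\gg0$ we have $\Xss=X_0^{\rm ss}$ \cite{Re}. A curve in
$D$ is given by a curve in $S$ and a line subbundle of $\cN$ along it,
and its $D$-degree is the degree of that subbundle. In particular, curves
contracted in $X_0$ have negative $D$-degree. On the other hand
$D\cdot A=0$. In both examples $k=1$ and $\phi$ is a morphism on $X$, so
(b3) holds and \eqref{eq:component} computes the right-hand side of
\eqref{star}.

\subsubsection{Without {\rm(b2)}}
Let $\hat X$ be the blow-up of $\PP^2$ at a point, with exceptional curve
$\ell$. Let $\CC^*$ act on the second factor of $X_0=\hat X\times\PP^1$,
with $X_0^{\rm ss}=\hat X\times\CC^*$. Take $S=\ell\times\{0\}$, so that
$\cN=\cO(-1)\oplus\cO$, and take $A=[\ell\times\{1\}]$.

An unmarked stable map of class $A$ lies over some $\ell\times\{t\}$, and
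there is exactly one for each $t\in\PP^1$. For $t=0$ this is because
$D\cdot A=0$ forces it to be the section given by $\cO\subset\cN$. The
general one has normal bundle $\cO(-1)\oplus\cO$, so it is unobstructed.
Hence $M$ is an irreducible surface, $\hat M=\ell$, and (a2)--(a4) and
(b1) hold.

Let $f$ be the class of a general orbit closure, and $e$ that of a fibre
of $D\to S$. Then $\zeta=H/(H\cdot f)$ with $H$ ample. The closures of
the semi-stable orbits over $\ell$ have class $f-e$, so
$d_N=1-(H\cdot e)/(H\cdot f)\neq1$. Thus \eqref{star} fails for every
ample class $\hat\alpha$.

\subsubsection{Without {\rm(b1)}}
Let $\hat X\subset\PP^1\times\PP^4$ be the smooth threefold
$sa+tb=sc+td=0$. Here $[s:t]\in\PP^1$, and $a,b$ (respectively $c,d$) are
general linear (respectively quadratic) forms on $\PP^4$. The four common
zeros $y_i$ of these forms give curves $\ell_i=\PP^1\times\{y_i\}$ with
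normal bundle $\cO(-1)^2$. By the Lefschetz theorem they have the same
class $\hat A$, and $\hat M$ is their disjoint union.

Choose a linear form $h$ which vanishes at $y_1$ but not at
$y_2,y_3,y_4$. As an element of $H^1(\PP^1\times\PP^4,\cO(-2,1))$, it
defines an extension
$$
0\to\cO(-1,1)\to E\to\cO(1,0)\to0 .
$$
The bundle $E$ is trivial on $\ell_2,\ell_3,\ell_4$, and equals
$\cO(1)\oplus\cO(-1)$ on $\ell_1$. Let $G=PGL_2$ act on the
$\PP^3$-bundle $X_0=\PP(E\otimes\CC^2)\to\hat X$, polarized by the
relative $\cO(2)$ twisted by a sufficiently ample bundle from $\hat X$.
The semi-stable points are the tensors of rank two. The action on them is
free, with quotient $\hat X$. Take $S=\PP(\cO(1)\otimes\CC^2)$, over
$\ell_1$, and let $A$ be the class of a lift of $\ell_2$.

We claim that no stable map of class $A$ lies over $\ell_1$. Since the
relative $\cO(1)$ has degree zero on $A$, the image in $X_0$ of such a
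map would consist of a section $\Sigma$, given by a subbundle
$\cO(m)\subset E|_{\ell_1}\otimes\CC^2$, and of vertical curves of total
degree $m$. Hence $m\in\{0,1\}$ and $\Sigma\subset S$. Let
$\cN'\subset\cN$ be the normal bundle of $S$ in $X_0|_{\ell_1}$. Along
$\Sigma$ we have
$$
\cN'=\cO(-1-m)^2,\qquad \cN/\cN'=\cO(-1)^2 ,
$$
so the component over $\Sigma$ has $D$-degree at most $-1$. As
$D\cdot A=0$, we must have $m=1$, and there is one vertical line
$\Lambda$.

The component over $\Lambda$ has $D$-degree at most $1$, and in case of
equality it meets $D$ only inside $\PP(\cN')$. If $\Lambda\not\subset S$,
this holds because $S$ cuts the fibre $\PP^3$ in a line. If
$\Lambda\subset S$, it holds because $\cN'=\cO(1)^2$ and
$\cN/\cN'=\cO^2$ along $\Lambda$. So there are exactly two non-constant
components, of $D$-degrees $-1$ and $1$. But a subbundle
$\cO(-1)\subset\cN|_\Sigma$ cannot lie in $\cN'=\cO(-2)^2$. Its map to
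$\cO(-1)^2$ is therefore non-zero, hence nowhere zero, and the first
component avoids $\PP(\cN')$. The image of the stable map is then
disconnected, which proves the claim.

Over $\ell_2,\ell_3,\ell_4$, the maps of class $A$ are the constant
sections of $\ell_i\times\PP^3$, and they are unobstructed. So (a2)--(a4)
and (b2) hold. For $\hat\alpha=c_1(\cO(1,0))$, formula \eqref{star} reads
$4=3$.

\section{The Hamiltonian invariants}\label{sct:ham}

Let now $G=(\CC^*)^r$, and let $C$ be a smooth projective curve with
trivial automorphism group, hence of genus $g\ge3$. Let $B$ be the class
of a morphism $C\to\Xss$, and $\hat B$ the class of its projection. Put
$\bar X:=\cP\times_GX$, where $\cP\to({\rm Pic}^0C)^r\times C$ is a
Poincar\'e bundle. Two spaces of stable maps occur in
\cite[sections 6 and 7]{H}.

The first, $\Mb_{C,k}(\hat X;\hat B)$, is the fibre of
$\Mb_{g,k}(\hat X,\hat B)\to\Mb_g$ over $C$. Its open part where the
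domain is $C$ itself is denoted $M_{C,k}(\hat X;\hat B)$. The second,
$\Mb_{C,k}(\bar X;\bar B)$, consists of the stable maps to $\bar X$ formed
by a section of some $\cP_\tau\times_GX\to C$ and by rational trees in
the fibres, whose class in $H_2^G(X;\ZZ)$ is the image of $B$ (compare
\cite[proposition 6.2]{H}). With $n:=\dim\hat X$, their expected
dimensions are $e$ and $e+r$ respectively, where
$$
e:=(1-g)n+c_1(\hat X)\cdot\hat B+k .
$$
A class $\alpha\in H_G^*(X)^{\otimes k}$ induces
$\hat\alpha\in H^*(\hat X)^{\otimes k}$. The invariant
$GW^{C,k}_{\hat X,\hat B}(\hat\alpha)$ is obtained by integrating over the
first space, and the Hamiltonian invariant $\Phi^{C,k}_{X,B}(\alpha)$ by
integrating over the quotient of the second by $G$.

The following statement contains \cite[theorem 7.2]{H}, whose hypothesis
(a3) we do not need.

\begin{theorem}\label{thm:ham}
Assume {\rm(a1)}, that $\Mb_{C,k}(\bar X;\bar B)$ has the expected
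dimension, and that $M_{C,k}(\hat X;\hat B)$ is dense in
$\Mb_{C,k}(\hat X;\hat B)$. Then $X$ is a point and $G$ is trivial. In
particular, $GW^{C,k}_{\hat X,\hat B}(\hat\alpha)=\Phi^{C,k}_{X,B}(\alpha)$
for all $\alpha$.
\end{theorem}

The proof combines two familiar devices: degenerating the domain once the
moduli space dominates $\Mb_g$ (compare \cite{GHS}), and the excess
components formed by a contracted curve with a rational tail (see for
instance \cite{VZ}).

\begin{proof}
For $v:C\to\hat X$ of class $\hat B$, the bundle $v^*\Xss$ has degree
zero, so it is isomorphic to some $\cP_\tau$. The isomorphisms form a
$G$-orbit, and each of them is a section of $\cP_\tau\times_G\Xss$ lying
over $v$. Its equivariant class is the image of $\hat B$ under
$H_2(\hat X)=H_2^G(\Xss)\to H_2^G(X)$, which is the image of $B$. Thus an
open subset of $\Mb_{C,k}(\bar X;\bar B)$ maps onto
$M_{C,k}(\hat X;\hat B)$ with $r$-dimensional fibres. Our hypotheses now
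give
\begin{equation}\label{eq:bound}
\dim\Mb_{C,k}(\hat X;\hat B)=\dim M_{C,k}(\hat X;\hat B)\le e .
\end{equation}

Suppose that $\hat B\neq0$, so that $n\ge1$. Take a component of
$\Mb_{g,0}(\hat X,\hat B)$ through a map $v:C\to\hat X$. By
\eqref{eq:dim} it has dimension at least $3g-3+e-k$. By \eqref{eq:bound}
its fibre over $C\in\Mb_g$ has dimension at most $e-k$ at $v$. Being
proper, it therefore maps onto $\Mb_g$, and so it contains a map whose
domain has only rational components. Separating $g$ suitable nodes and
stabilizing, we obtain a genus zero stable map of class $\hat B$.

Hence $\Mb_{0,1}(\hat X,\hat B)$ is non-empty, of dimension at least
$n-2+c_1(\hat X)\cdot\hat B$. Attach its members at a variable point of a
contracted copy of $C$ carrying $k$ variable markings. This gives a
subset of $\Mb_{C,k}(\hat X;\hat B)$ of dimension at least
$$
n-1+c_1(\hat X)\cdot\hat B+k=e+gn-1>e ,
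$$
which contradicts \eqref{eq:bound}.

So $\hat B=0$. The constant maps then form a family of dimension
$n+k=e+gn$, and \eqref{eq:bound} forces $n=0$. It follows that
$\Xss\cong G$, $B=0$ and $e=k$. A fixed point of $G$ in $X$ defines a
section of $\cP_\tau\times_GX$ of equivariant class zero, for every
$\tau$. Therefore
$$
gr+k\le\dim\Mb_{C,k}(\bar X;\bar B)=r+k ,
$$
so $r=0$ and $X$ is a point. The two invariants are then the same
integral over the same space.
\end{proof}

A non-trivial comparison in positive genus must thus allow components of
excess dimension, and for that one needs virtual classes or perturbations.

\end{document}
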